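\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\Se}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
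\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\lin}{\langle}\newcommand{\rin}{\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rep}{Rep}

\title{Birational geometry of moduli of holomorphic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study holomorphic chains of any length $n$ on a curve of genus $g\geq 2$, whose ranks increase in steps of at least two and whose successive quotients have increasing, well separated slopes. We prove that their Bridgeland moduli spaces with fixed determinants are Mori dream spaces of Picard number $2n-1$, that the effective cone is spanned by the theta divisors of the subquotients, and that every birational contraction arises from wall-crossing. For holomorphic triples we obtain this picture in the optimal range of degrees.
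\end{abstract}

\maketitle

\section{Introduction}
This paper determines the birational geometry of moduli spaces of holomorphic chains on a curve by means of Bridgeland wall-crossing.

A holomorphic chain on a curve $C$ is a sequence $E_1\to\cdots\to E_n$ of morphisms of coherent sheaves. For $n=2$ it is called a triple. The classical moduli spaces of chains depend on a parameter $\alpha$. Their variation has been studied since the work of Thaddeus on rank two pairs \cite{Th94}; see \cite{BGG04,AGS06,GHS14}. The parameter $\alpha$ moves the polarisation in only $n-1$ directions, too few to see all birational models in higher rank.

Bridgeland stability conditions on the derived category $\cT_{C,n}$ of chains provide more parameters. For triples they were investigated by Mart\'inez-Romero, Rinc\'on-Hidalgo and R\"uffer \cite{MRR19}, and Bunnett and Rinc\'on-Hidalgo \cite{BR21} constructed proper good moduli spaces. The latter authors expected these spaces to be projective, and their birational geometry to be governed by the walls and chambers of the stability manifold. Projectivity is now known in great generality \cite{NTT26,MY26}. Our subject is the second expectation.

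Its analogues hold for sheaves on K3 surfaces \cite{BM14b} and on $\mathbb P^2$ \cite{ABCH13,CHW17,LZ19}. On curves, the closest result is that of Gangopadhyay and Ito \cite{GI26}. They use stable pairs to show that Quot schemes of large degree and fixed determinant are Mori dream spaces. There, as in \cite{Th94}, the cones of divisors are two-dimensional. For chains their dimension grows with $n$, and most models do not parametrise chains of sheaves.

Put $E_0=0$ and let $E_{ij}$ be the cone of $E_i\to E_j$, for $0\leq i<j\leq n$. Fix a numerical class $v$ and the determinants of the $E_j$. Write $v_{ij}$ for the rank and degree of $E_{ij}$, write $s_j$ and $\mu_j$ for the rank and slope of $E_{j-1,j}$, and put $r=\rk E_n$. We call $v$ \emph{very convex} if, for all $j$,
\begin{equation}\label{eq:veryconvex}
s_j\geq 2\qquad\text{and}\qquad \mu_{j+1}-\mu_j\geq gn^2r^3 .
\end{equation}
Any class with $s_j\geq2$ and $\mu_1<\dots<\mu_n$ becomes very convex when its degrees are multiplied by a large integer.

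A linear form $\theta\in v^\perp$ on the numerical Grothendieck group defines a determinant class $\lambda(\theta)$. Let $\Theta_{ij}\in v^\perp$ be the form that gives the theta divisor of $E_{ij}$. The $\Theta_{ij}$ span the \emph{theta cone} $\Omega$, whose interior we denote by $\Omega^\circ$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:A}
Let $g\geq2$ and $n\geq 2$, and let $v$ be very convex.
\begin{enumerate}
\item The cone $\Omega^\circ$ is covered by finitely many open cones, each carrying a continuous map $\theta\mapsto\sigma_\theta\in\Stab(\cT_{C,n})$. The Bayer--Macr\`i class of the moduli space $M_\theta$ of $\sigma_\theta$-semistable objects is a positive multiple of $\lambda(\theta)$.
\item For $\theta\in\Omega^\circ$ outside finitely many hyperplanes, $M_\theta$ is a Mori dream space of Picard number $2n-1$. These varieties are isomorphic to each other in codimension one, and $\lambda(\Omega)$ is both their movable and their effective cone.
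\item For every rational $\theta\in\Omega^\circ$, the birational model defined by $\lambda(\theta)$ is the normalisation of an irreducible component of $M_\theta$. Every birational contraction of the varieties in (2) is obtained in this way.
\item The cone $\Omega$ has $n^2-1$ facets. Each defines a rational fibration onto a product of two moduli spaces of shorter chains, and every non-birational contraction factors through one of these.
\end{enumerate}
\end{theorem}

Here a chain of length one is a vector bundle. The classical space of $\alpha$-semistable chains is one of the $M_\theta$ whenever a general flag of subbundles is $\alpha$-stable (Remark \ref{rem:alpha}). For triples, $\Omega$ is the cone over a triangle and the bound on the degrees can be made exact.

\begin{theorem}[Theorem \ref{thm:triples}]\label{thm:B}
Let $g\geq 2$, $n=2$ and $s_1,s_2\geq2$. The conclusions of Theorem \ref{thm:A} hold if
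\[\chi(v_{01},v_{02})\geq2\qquad\text{and}\qquad\chi(v_{02},v_{12})\geq2 .\]
Both inequalities are necessary for the three fibrations in (4) to exist.
\end{theorem}

The proof has to solve three problems:
\begin{enumerate}
\item to \emph{realise} every class in $\Omega^\circ$ by a stability condition;
\item to \emph{exclude} extra components and extra divisors in $M_\theta$;
\item to prove \emph{semiampleness} on the boundary of $\Omega$.
\end{enumerate}

For the first, we glue stability conditions along tilting objects of the quiver $A_n$. Each $\theta$ then induces a stability condition on the quiver itself, and this bounds the Harder--Narasimhan slopes of every $E_{ij}$.

The second problem is the main one. For $n\geq 3$ some of the tilted algebras have relations, and the obstruction spaces $\Ext^2(E,E)$ can be large. We show that the obstructions relative to the quotients $E_{j-1,j}$ are nevertheless bounded independently of the degrees. The tool is the duality between a parabolic subalgebra and the quotient by its nilradical. This is the relative Calabi--Yau structure of \cite{BD21}, and related dualities appear in \cite{HP18}.

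For the third, we argue by induction on $n$. The dual of $\Omega$ is the cone of expansive motions of a convex polygon, studied by Rote, Santos and Streinu \cite{RSS03}. Its extremal rays cut the polygon into two smaller ones.

We do not treat genus one, rank steps smaller than two, or slopes that fail to increase. For $n\geq3$ we have not tried to optimise the bound in \eqref{eq:veryconvex}.

\subsection*{Layout}
Section 2 describes the theta cone and the stack of flags. Section 3 constructs the stability conditions and bounds the slopes of semistable objects. Section 4 contains the dimension estimates. The main theorems are proved in Section 5.

\subsection*{Notation and conventions}
We work over $\CC$. Throughout, $C$ is a smooth projective curve of genus $g\geq2$ with canonical bundle $\omega$, and $\cT=\cT_{C,n}$. We write $H^k$ for cohomology sheaves and $\HH^k$ for hypercohomology on $C$. Torsion sheaves have slope $+\infty$. An open subset is \emph{big} if its complement has codimension at least two.

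\section{Preliminaries}

\subsection{Chains and the quiver $A_n$}
For classes $u=(r,d)$ and $u'=(r',d')$ on $C$ put $\lin u,u'\rin=rd'-r'd$, so that $\chi(u,u')=\lin u,u'\rin-(g-1)rr'$. Let $\cS$ be the slicing of slope stability, with central charge $-d+ir$. Thus $\Coh(C)=\cS(0,1]$. If $u,u'$ have phases $s,s'$ with $|s-s'|<1$, then $\lin u,u'\rin$ has the sign of $s'-s$.

Let $\cD=D^b(\Rep A_n)$, with Serre functor $\Se$. Given $Y\in\cD$, $V\in D^b(C)$ and $E\in\cT$, we have objects $Y\otimes V\in\cT$ and $E_Y=\RHom(Y,E)\in D^b(C)$, and derived fibres $E|_x\in\cD$. They satisfy
\begin{equation}\label{eq:adj}
\Hom(Y\otimes V,E)=\Hom(V,E_Y),\qquad \Hom(E,\Se Y\otimes V)=\Hom(E_Y,V).
\end{equation}

The indecomposable objects of $\cD$ are the shifts of objects $X_{ij}$, $0\leq i<j\leq n$, characterised by $E_{X_{ij}}=E_{ij}$. The $X_{ij}$ are the indecomposables of a heart $\cH\simeq\Rep A_n$. Its simples are the $X_{j-1,j}$, its projectives are the $X_{in}$ and its injectives are the $X_{0j}$. The space $\Hom^\bullet(X_{ij},X_{kl})$ has dimension at most one, and
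\begin{gather}
\Hom(X_{ij},X_{kl})\neq0\iff k\leq i<l\leq j,\qquad \Ext^1(X_{ij},X_{kl})\neq0\iff i<k\leq j<l,\label{eq:hom}\\
\Se X_{ij}=X_{i+1,j+1}[1]\quad(j<n),\qquad \Se X_{in}=X_{0,i+1}.\label{eq:serre}
\end{gather}

Put $F_j=E_{j-1,j}$. We call $E$ a \emph{filtered sheaf} if all $F_j$ are sheaves, and a \emph{flag} if they are vector bundles. Let $\cH_C\subset\cT$ be the heart of objects $R$ such that all $R_{in}$ are sheaves. It is the category of chains $R_{0n}\to R_{1n}\to\cdots\to R_{n-1,n}$, and the filtered sheaves are those in which all maps are surjective.

Every $R\in\cH_C$ is an iterated extension of the objects $X_{j-1,j}\otimes R_{j-1,n}$. So \eqref{eq:adj} gives, for a filtered sheaf $E$,
\begin{equation}\label{eq:hered}
\Ext^k(R,E)=0\quad\text{for }k\neq0,1 .
\end{equation}
Extensions of $R$ by $E$ therefore form a vector bundle stack of dimension $-\chi(R,E)$. In particular, filtered sheaves of class $w$ form a smooth stack of dimension $-\chi(w,w)$. It is an iterated vector bundle stack over the product of the stacks of sheaves $F_j$; compare \cite{GHS14}.

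\subsection{The theta cone}
We view a class $w\in N(\cT)_\RR=\RR^{2n}$ as a configuration of points $w_0,\dots,w_n\in\RR^2$ up to translation, with $w_{ij}=w_j-w_i$. For the fixed class $v$ these points are denoted by $P_i$. For $X=X_{ij}$ we write $v_X=v_{ij}$, with rank $r_X$ and slope $\mu_X=\mu_{ij}$.

From now on $n\geq2$ and $v$ is \emph{convex}, by which we mean that $s_j\geq2$ and $\mu_{j+1}-\mu_j\geq1$ for all $j$. Then $P_0,\dots,P_n$ are the vertices of a convex polygon. Let $\gamma>0$ be the minimum of the numbers $\mu_{ik}-\mu_{ij}$ and $\mu_{jk}-\mu_{ik}$ for $i<j<k$. If $v$ is very convex, then $\gamma\geq 2gn^2r^2$. For indecomposable $X,Y\in\cH$, \eqref{eq:hom} gives
\begin{equation}\label{eq:total}
\Hom(X,Y)\neq0\ \Rightarrow\ \mu_Y\leq\mu_X,\qquad \Ext^1(X,Y)\neq0\ \Rightarrow\ \mu_Y\geq\mu_X+\gamma .
\end{equation}
Let $\phi(X)\in(0,1)$ be the phase of $v_X$, and set $\phi(X[k])=\phi(X)-k$. Then $\Hom(Y,Y')\neq0$ implies $\phi(Y)\geq\phi(Y')$ for all indecomposable $Y,Y'\in\cD$.

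\begin{definition}
For $X=X_{ij}$ put $\Theta_X(w)=\Theta_{ij}(w)=\lin P_j-P_i,w_j-w_i\rin$. The \emph{theta cone} $\Omega\subset v^\perp$ is the cone spanned by these forms.
\end{definition}

For a subset $A=\{i_0<\dots<i_l\}$ of $\{0,\dots,n\}$, let $E_A$ be the chain $E_{i_0i_1}\to\cdots\to E_{i_0i_l}$. Its class $v_A$ is very convex if $v$ is. Its theta cone $\Omega_A\subset\Omega$ is spanned by the $\Theta_{ij}$ with $i,j\in A$.

A \emph{hinge} is an unordered pair of cyclic intervals $A,A'$, each with at least two elements, that cover $\{0,\dots,n\}$ and have exactly one common element $k$. It is determined by $k$ and by the side of the polygon that lies in neither interval. So there are $(n+1)(n-1)$ hinges. The next lemma is dual to the description in \cite{RSS03} of the expansive motions of a convex polygon.

\begin{lemma}\label{lem:cone}
The cone $\Omega$ spans $v^\perp$. Its facets are the cones $\Omega_A+\Omega_{A'}$, one for each hinge.
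\end{lemma}

\begin{proof}
Let $w\notin\RR v$ satisfy $\Theta_{ij}(w)\geq0$ for all $i,j$, and let $\Gamma$ be the set of chords $\{i,j\}$ with $\Theta_{ij}(w)=0$.

Suppose that $\Gamma$ contains every side $e$ of the polygon. Orient the sides cyclically and write $w_e=c_ev_e$. For consecutive sides $e,e'$ we have $\lin v_e,v_{e'}\rin>0$, and the chord joining their outer ends gives $(c_{e'}-c_e)\lin v_e,v_{e'}\rin\geq0$. So all $c_e$ agree, contradicting $w\notin\RR v$. Hence $\Gamma$ misses a side. In particular $\Omega$ spans $v^\perp$.

Any four vertices satisfy a relation $\sum\alpha_iP_i=0$, $\sum\alpha_i=0$, with alternating signs. Expanding gives $\sum_{i<j}\alpha_i\alpha_j\Theta_{ij}=0$. Thus if $\Gamma$ contains both diagonals of a quadrilateral, it contains its four sides.

Relabel cyclically so that $\{0,n\}\notin\Gamma$. Let $k$ be maximal with $\{0,k\}\in\Gamma$, and put $k=1$ if there is no such chord. A chord $\{i,j\}\in\Gamma$ with $i<k<j$ would have $i>0$ and cross $\{0,k\}$. This would force $\{0,j\}\in\Gamma$, which is impossible. So every chord of $\Gamma$ lies in one of the two intervals of a hinge. It follows that the cones $\Omega_A+\Omega_{A'}$ cover $\partial\Omega$.

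Conversely, given a hinge, put $w_i=P_i-P_k$ for $i\in A$ and $w_i=0$ for $i\in A'$. Then $\Theta_{ij}(w)$ vanishes on the chords of $A$ and of $A'$. On the other chords it equals $\lin P_i-P_k,P_j-P_k\rin$ with $i\in A$ and $j\in A'$, which is nonzero and of constant sign. So the cones $\Omega_A+\Omega_{A'}$ are distinct faces. Their dimension is $(2|A|-3)+(2|A'|-3)=2n-2$.
\end{proof}

\subsection{Flags of bundles}
Fix line bundles $L_j$ of the degrees prescribed by $v$. All moduli stacks below are restricted to the fibre over $(L_j)$ of the determinant map to $\Pic(C)^n$. Let $\cF$ be the stack of flags of class $v$. It is smooth and irreducible of dimension
\[m=-\chi(v,v)-ng .\]
Let $\cF^\circ\subset\cF$ be the open substack on which all $F_j$ are semistable and all $E_{ij}$ with $j-i\geq2$ are stable. It is a $\mathbb G_m$-gerbe over a smooth space $M^\circ$. That a general extension is stable is Lange's conjecture, proved in \cite{RT99}. We need an estimate of the codimension.

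\begin{lemma}\label{lem:lange}
The substack $\cF^\circ$ is big in $\cF$.
\end{lemma}

\begin{proof}
Unstable bundles of rank $s\geq 2$ have codimension at least $(s-1)(g-1)+1\geq2$. So we may assume that all $F_j$ are semistable. The map to the stack of flags on $E_{ij}$ is smooth, so it suffices to treat $E_{0n}=E_n$.

A proper nonzero subbundle of $E_n$ of slope at least $\mu_{0n}$ gives an exact sequence $0\to G\to E\to G'\to0$ of filtered sheaves. Its graded pieces are $G_j\subset F_j$ and $G'_j=F_j/G_j$. Let $a_j,a_j'$ be their ranks and put $e_j=a_j\mu_j-\deg G_j\geq0$. The condition on the slope reads
\begin{equation}\label{eq:budget}
r\sum_k e_k\leq\sum_{i,j}a_i'a_j(\mu_j-\mu_i).
\end{equation}
In particular, only finitely many classes occur.

By \eqref{eq:hered}, such sequences form a stack of dimension $-\chi(G,G)-\chi(G',G')-\chi(G',G)-ng$. The determinants impose $ng$ conditions because $a_j+a_j'>0$. So the image in $\cF$ has codimension at least
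\[-\chi(G,G')=-\sum_{i\leq j}\chi(G_j,G_i')=\sum_{i\leq j}\bigl(a_i'a_j(\mu_j-\mu_i+g-1)-a_je_i-a_i'e_j\bigr).\]
The total coefficient of each $-e_k$ is at most $r$. By \eqref{eq:budget} the codimension is therefore at least
\[(g-1)\sum_{i\leq j}a_i'a_j+\sum_{i>j}a_i'a_j(\mu_i-\mu_j)\geq\Bigl(\sum a_i'\Bigr)\Bigl(\sum a_j\Bigr)\geq r-1\geq3.\qedhere\]
\end{proof}

Write a linear form on $N(\cT)$ as $f(w)=\sum_j\bigl(a_j\chi(w_{j-1,j})+b_j\rk w_{j-1,j}\bigr)$. Fix $x\in C$ and put
\[\lambda(f)=\bigotimes_j\det R\Gamma(C,F_j)^{-a_j}\otimes\det(F_j|_x)^{-b_j}.\]
This class is defined on any family of objects of $\cT$. The scalar automorphisms of an object of class $w$ act on it with weight $-f(w)$. The class $\lambda(\Theta_{ij})$ is the theta class of $E_{ij}$.

The stack of bundles of rank $s\geq2$, together with an isomorphism of the determinant with a fixed line bundle, has Picard group $\ZZ$, generated by the determinant of cohomology. For a product of such stacks the Picard group is the direct sum \cite[\S4]{BH10}. Forgetting the isomorphisms adds the classes $\det(F_j|_x)$. Passing to a vector bundle stack does not change the Picard group. With Lemma \ref{lem:lange} we conclude that $\Pic(M^\circ)$ is finitely generated and that
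\begin{equation}\label{eq:pic}
\lambda\colon v^\perp_\QQ\xrightarrow{\ \sim\ }\Pic(M^\circ)_\QQ .
\end{equation}
For rational $\theta$ we denote by $R(\theta)$ the section ring on $M^\circ$ of a sufficiently divisible multiple of $\lambda(\theta)$.

\section{Stability conditions}

\subsection{Construction}
Let $b=(0,1)$, or $b=(1,\beta)$ with $\beta\in\QQ$ and $\beta>\mu_n$. Let $\psi\leq1$ be the phase of $b$, and put
\[\cC=\cS(\psi-1,\psi],\qquad \rho(u)=\lin u,b\rin .\]
The heart $\cC$ is noetherian \cite[Proposition 5.0.1]{AP06}. The function $\rho$ is nonnegative on $\cC$ and vanishes exactly on $\cS(\psi)$.

Let $T=T_1\oplus\dots\oplus T_n$ be a tilting object of $\cH$. The objects $Y\in\cD$ with $\Hom^k(T,Y)=0$ for $k\neq0$ form a heart $\cB$ of finite length. Its simples $S_1,\dots,S_n$ are dual to the $T_k$. An indecomposable object of $\cB$ either lies in $\cH$, or is $X[1]$ for a non-injective $X\in\cH$.

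\begin{definition}
The \emph{chart} of $(T,b)$ is the open cone of all $\theta\in v^\perp$ with $\theta(S_k\otimes b)>0$ for every $k$.
\end{definition}

Define $p\colon K(\cD)\to\RR^2$ by $\theta(Y\otimes u)=\lin p(Y),u\rin$. A form $\theta\in\Omega^\circ$ can be written as $\sum_Yx_Y\Theta_Y$ with all $x_Y>0$, where $Y$ runs over the indecomposables of $\cH$. Then $p(U)=\sum_Y x_Y\chi(Y,U)v_Y$. Applying \eqref{eq:total} term by term gives, for every indecomposable $X\in\cH$,
\begin{equation}\label{eq:interlace}
\lin p(X),v_X\rin\leq0\leq\lin p(\Se X),v_X\rin,\qquad \lin p(X),(1,\mu_X-\gamma)\rin<0 .
\end{equation}

\begin{lemma}\label{lem:cover}
Finitely many charts cover $\Omega^\circ$.
\end{lemma}

\begin{proof}
Fix more than $n(n+1)/2$ vectors $b$, and let $\theta\in\Omega^\circ$. Since $p(X)\neq0$ by \eqref{eq:interlace}, one of these vectors satisfies $\theta(X\otimes b)\neq0$ for all indecomposable $X$. We have $\theta(U\otimes b)=\chi(y,U)$, where $y=\sum x_Y\rho(v_Y)[Y]$ lies in the positive cone of $K(\cH)_\RR$.

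Every dimension vector of $A_n$ carries a rigid representation, and a rigid representation extends to a tilting object. Hence $y=\sum a_k[T_k]$ for some $T$ and some $a_k\geq0$. Finally $a_k=\theta(S_k\otimes b)\neq0$.
\end{proof}

Suitably ordered, the $S_k$ form an exceptional collection with $\Hom^{\leq0}(S_k,S_l)=0$ for $k\neq l$. So the hearts $S_k\otimes\cC$ glue \cite{CP10} to a noetherian heart
\[\cA=\{E\in\cT\mid E_{T_k}\in\cC\text{ for all }k\}.\]
The functors $E\mapsto E_{T_k}$ are t-exact, and $E\in\cA$ is an iterated extension of the objects $S_k\otimes E_{T_k}$. For $\theta$ in the chart of $(T,b)$ we put
\[Z_\theta(E)=-\theta(E)+i\sum_k\rho(E_{T_k}),\qquad\sigma_\theta=(Z_\theta,\cA).\]
The class $v$ has phase $\frac12$. An object of $\cA$ of class $v$ is semistable if and only if $\theta\leq0$ on all its subobjects. Let $\cM_\theta$ be the stack of these objects, with the fixed determinants. The chart is suppressed from the notation.

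We use the following theorem of Nuer, Tajakka and Tirabassi. The existence of the good moduli space is due to Halpern-Leistner and Robotis.

\begin{theorem}[{\cite[Theorem 3.1]{NTT26}}]\label{thm:NTT}
Let $Y$ be a smooth projective variety and let $\sigma$ be a stability condition on $D^b(Y)$ with the support property on the full numerical Grothendieck group. Suppose that, for a classical generator $G$, the dimension of $\Hom(G,E)$ is at most a constant times the mass of $E$. Then the semistable objects of a given nonzero class and phase form an open substack of finite type of the stack of complexes. It has a projective good moduli space, on which the Bayer--Macr\`i class is ample.
\end{theorem}

\begin{proposition}\label{prop:sigma}
On each chart, $\theta\mapsto\sigma_\theta$ is a continuous map to $\Stab(\cT)$. The stack $\cM_\theta$ is of finite type and has a projective good moduli space $M_\theta$. The Bayer--Macr\`i class is ample and is a positive multiple of $\lambda(\theta)$.
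\end{proposition}

\begin{proof}
Choose a linear form $\delta$ on $\RR^2$ with $\delta(b)=1$. On $\cC$ the slope $\nu=\delta/\rho$ is an increasing function of the phase. We can write
\begin{equation}\label{eq:theta}
\theta(E)=\sum_k\lin p(S_k),E_{T_k}\rin=\sum_ka_k\bigl(\delta(E_{T_k})-\tau_k\rho(E_{T_k})\bigr),\qquad a_k=\theta(S_k\otimes b)>0.
\end{equation}
So $Z_\theta$ is a stability function. Its imaginary part is discrete and $\cA$ is noetherian, so Harder--Narasimhan filtrations exist \cite[Proposition 4.10]{MS17}.

Let $E\in\cA$ be semistable with $\Im Z_\theta(E)>0$, and put $\kappa=\theta(E)/\Im Z_\theta(E)$. We can glue any heart $\cS(s,s+1]$ in place of $\cC$. Truncating for the resulting t-structures shows that the Harder--Narasimhan filtrations of the $E_{T_k}$ come from a single filtration of $E$ in $\cA$. By \eqref{eq:theta}, the part with $\nu>\max_k(\tau_k+\kappa/a_k)$ would be a destabilising subobject. The part with $\nu<\min_k(\tau_k+\kappa/a_k)$ would be a destabilising quotient. So both vanish, and
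\begin{equation}\label{eq:mass}
\sum_V\|[V]\|\leq c\,|Z_\theta(E)|,
\end{equation}
where $V$ runs over the Harder--Narasimhan factors of all the $E_{T_k}$. The constant $c$ is locally uniform in $\theta$. The same bound is clear when $\Im Z_\theta(E)=0$.

This gives the support property. Continuity follows from the deformation theorem, because a deformation with fixed imaginary part does not change the heart \cite{Ba19}. For a fixed $G\in D^b(C)$ and semistable $V$, the dimension of $\Hom^\bullet(G,V)$ is at most a constant times $\|[V]\|$. So \eqref{eq:mass} also gives the bound on morphisms required in Theorem \ref{thm:NTT}.

By \cite[Theorem 2.6]{Or15} and \cite[\S3.2]{BR21}, there is a smooth projective variety $Y$ such that $D^b(Y)$ has a semiorthogonal decomposition consisting of $\cT$ and copies of $D^b(C)$. Give each copy the stability function $-\delta+i\rho$ on a shift of $\cC$. Choose the shifts so that $\Hom^{\leq1}$ vanishes between the hearts of different components. The glued heart is then their direct sum, and a semistable object is a direct sum of semistable objects of the components. The resulting stability condition satisfies the hypotheses of Theorem \ref{thm:NTT}, and its semistable objects of class $v$ are those of $\sigma_\theta$. Fixing determinants is a closed condition.

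Finally, consider a family over a projective curve, and let $w$ be the class of its pushforward to $C$. The Bayer--Macr\`i class \cite{BM14a} has degree $-\Im(Z_\theta(w)/Z_\theta(v))=-\theta(w)/\Im Z_\theta(v)$. By Riemann--Roch, $\lambda(\theta)$ has degree $-\theta(w)$.
\end{proof}

\subsection{Bounds on phases}
Fix a chart and a form $\theta\in\Omega^\circ$ in it, and let $\cP$ be the slicing of $\sigma_\theta$.

For $0\neq U\in\cB$ we have $\rho(p(U))>0$. So $p(U)$ has a phase $t(U)\in(\psi-1,\psi)$. Call $U$ \emph{$t$-semistable} if $t(U')\geq t(U)$ for all nonzero $U'\subset U$, and put $t(U[k])=t(U)-k$. Up to a translation, $-t$ is the phase function of a stability condition on $\cD$. We write $\cD(I)$ for the extension closure of the $t$-semistable objects with $t\in I$. Note that $\Hom(\cD(t),\cD(t'))=0$ for $t<t'$.

\begin{lemma}\label{lem:t}
Every indecomposable $Y\in\cD$ lies in $\cD([\phi(Y),\phi(\Se^{-1}Y)])$.
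\end{lemma}

\begin{proof}
Let $U\in\cB$ be indecomposable. We claim that $\phi(U)\leq t(U)\leq\phi(\Se^{-1}U)$. If $U\in\cH$, the first inequality follows from \eqref{eq:interlace}. Otherwise $U\in\cH[1]$ and $\phi(U)<\psi-1$. If $\Se^{-1}U\in\cH$, the second inequality follows from \eqref{eq:interlace}. Otherwise $\Se^{-1}U\in\cH[-1]$ and $\phi(\Se^{-1}U)>1$. This proves the claim, which is invariant under shifts.

The first Harder--Narasimhan factor of $Y$ has an indecomposable summand $U$ with $\Hom(U,Y)\neq0$. Hence $t(U)\geq\phi(U)\geq\phi(Y)$. The last factor has a summand $U$ with $\Hom(Y,U)\neq0$. Hence $t(U)\leq\phi(\Se^{-1}U)\leq\phi(\Se^{-1}Y)$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $Y\in\cD(t)$ and $V\in\cS(s)$. If $s<t$, then $Y\otimes V\in\cP(<\frac12)$. If $s>t$, then $Y\otimes V\in\cP(>\frac12)$.
\end{lemma}

\begin{proof}
We first note that, given finitely many $F\in\cC$, there are $W\in\Coh(C)$ and $c>0$ such that each $\RHom(W,F)[1]$ is a vector space of dimension $c\rho(F)$ in degree zero. If $b=(0,1)$, take $W=\cO_x$ for general $x$.

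If $b=(1,\beta)$, take for $W$ a general bundle of slope $\beta-g+1$ and sufficiently divisible rank. Indeed, for a semistable bundle $V'$, Faltings \cite{Fa93} provides a bundle $W_0\neq0$ with $\RHom(W_0,V')=0$. If $\mu(V')\leq\beta$, a bundle $W\supset W_0^{\oplus l}$ of the same rank and of slope $\beta-g+1$ has $\Hom(W,V')=0$. If $\mu(V')>\beta$, a subsheaf $W\subset W_0^{\oplus l}$ of that rank and slope has $\Ext^1(W,V')=0$. These conditions are open, and the stack of bundles is irreducible. Apply this to the Harder--Narasimhan factors of the cohomology sheaves of the objects $F$.

To prove the lemma, shift so that $Y\in\cB$. If $V\notin\cC$, then $Y\otimes V$ lies in a nonzero shift of $\cA$ and the claim is clear. It is also clear if $s=\psi$. So let $\psi-1<s<\psi$ and $u=[V]$.

Suppose that $s<t$, and let $0\neq G\subset Y\otimes V$ in $\cA$. Each $G_{T_k}$ is a subobject of a power of $V$, so its phases are at most $s$. For suitable $W$, the functor $\RHom(W,-)[1]\colon\cT\to\cD$ takes $G$ to a nonzero subobject $\overline G\subset Y^{\oplus l}$ in $\cB$, of class $c\sum_k\rho(G_{T_k})[S_k]$. By \eqref{eq:theta},
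\[\theta(G)\leq\sum_k\lin p(S_k),u\rin\frac{\rho(G_{T_k})}{\rho(u)}=\frac{\lin p(\overline G),u\rin}{c\rho(u)}.\]
The right side is negative because $t(\overline G)\geq t>s$.

If $s>t$, apply the same argument to a nonzero quotient $G$, with the inequalities reversed. Should $\overline G$ vanish, then $\Im Z_\theta(G)=0$ and $\theta(G)>0$ automatically.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $X\in\cH$ be indecomposable. If $E\in\cP(\leq\frac12)$, then $E_X\in\cS(\leq\phi(\Se^{-1}X))$. If $E\in\cP(\geq\frac12)$, then $E_X\in\cS(\geq\phi(\Se X))$. In particular, for $E\in\cP(\frac12)$:
\begin{enumerate}
\item $E_{ij}$ has cohomology only in degrees $-1,0,1$, and $E_n$ is a vector bundle;
\item $H^{-1}(E_{ij})$ vanishes if $i=0$, and otherwise is locally free with slopes at most $\mu_{i-1,j-1}$;
\item $H^1(E_{ij})$ vanishes if $j=n$, and otherwise has slopes at least $\mu_{i+1,j+1}$.
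\end{enumerate}
\end{corollary}

\begin{proof}
Combine \eqref{eq:adj} with Lemmas \ref{lem:t} and \ref{lem:tensor}, applied to $X$ and to $\Se X$. For the last three statements use \eqref{eq:serre}.
\end{proof}

\begin{corollary}\label{cor:stable}
Every $E\in\cF^\circ$ is $\sigma_\theta$-stable. Hence $M^\circ$ is open in $M_\theta$.
\end{corollary}

\begin{proof}
We have $E\in\cA$, since $E_X\in\cS(\phi(X))\subset\cC$ for all $X$. Consider an exact sequence $0\to E'\to E\to E''\to0$ in $\cA$ with $E'\in\cP(\geq\frac12)$ and $E''\in\cP(\leq\frac12)$. By \eqref{eq:serre} we have $\phi(\Se X)>\phi(X)-1$ and $\phi(\Se^{-1}X)<\phi(X)+1$. So Corollary \ref{cor:bounds} and the triangle $E'_X\to E_X\to E''_X$ give
\[E'_X\in\cS(\phi(X)-1,\phi(X)],\qquad E''_X\in\cS[\phi(X),\phi(X)+1).\]
Thus $\Theta_X(E')\leq0$ for every $X$. This shows $\theta(E')\leq0$, so $E$ is semistable.

If $\theta(E')=0$, then $\Theta_X(E')=0$ for every $X$. So $E'_X$ and $E''_X$ are semistable bundles of slope $\mu_X$. In particular $E'$ and $E''$ are flags. As $E_n$ is stable, one of them is zero.
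\end{proof}

We call $\sigma_\theta$ \emph{regular} if $\cD(0)=0$. This is automatic when $b=(0,1)$. In any chart it holds outside the hyperplanes $\theta(X_{ij}\otimes\cO_x)=0$.

\begin{lemma}\label{lem:fibres}
Let $\sigma_\theta$ be regular. Then $\cB'=\cD((0,1))$ is a heart of finite length, and it contains all fibres of all objects of $\cP(\frac12)$. If $E\in\cM_\theta$, then $E|_x$ has length at most $nr$ in $\cB'$. Moreover,
\[\hom(E,E)\leq n^2r^2,\qquad \hom(E,E\otimes\omega)\leq(2g-1)n^2r^2,\qquad \Ext^{<0}(E,E\otimes\omega)=0 .\]
\end{lemma}

\begin{proof}
Let $E\in\cP(\frac12)$ and $Y\in\cD(t)$, and apply Lemma \ref{lem:tensor} with $V=\cO_x$. For $t<1$ it gives $\Hom(Y[1],E|_x)=\Hom(Y\otimes\cO_x,E)=0$. For $t>1$ it gives $\Hom(E|_x,Y)=\Hom(E,Y\otimes\cO_x)=0$. Hence $E|_x\in\cD([0,1])=\cB'$.

The heart $\cB'$ is generated by finitely many stable objects, and the first coordinate of $p$ is positive on each. So it has finite length. The classes of its simples form a basis of $K(\cD)$ consisting of roots of $A_n$, that is, a spanning tree on $\{0,\dots,n\}$. Every root has coordinates $0,\pm1$ in such a basis. For $E$ of class $v$, the class $[E|_x]=\sum s_j[X_{0j}]$ is a sum of $r$ roots. So $E|_x$ has length at most $nr$.

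Each Jordan--H\"older factor of $E$ has nonzero fibres in $\cB'$. There are thus at most $nr$ factors, which gives the first inequality.

Let $\fp=R\mathcal{H}om(E,E)\in D^b(C)$, so that $\HH^k(\fp)=\Ext^k(E,E)$. Its fibres $\RHom(E|_x,E|_x)$ lie in degrees $\geq0$. So $\fp$ lies in degrees $\geq0$, and $H^0(\fp)$ is a vector bundle of rank at most $n^2r^2$. The remaining assertions follow, because $\omega$ is effective of degree $2g-2$.
\end{proof}

\section{Moduli of semistable chains}

We now bound the complement of $\cF^\circ$ in $\cM_\theta$. Let $N=\bigoplus_jX_{0j}^{\oplus s_j}$ be the fibre of a flag. An object of class $v$ has general fibre $N$ if and only if each $F_j$ is generically concentrated in degree zero. In that case we call it \emph{nondegenerate}.

\subsection{Nondegenerate chains}

\begin{lemma}\label{lem:nondeg}
The nondegenerate objects of $\cH_C$ of class $v$ that are not in $\cF^\circ$ form a family of dimension at most $m-2$. For $\theta\in\Omega^\circ$, every nondegenerate object of $\cM_\theta$ lies in $\cH_C$.
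\end{lemma}

\begin{proof}
The second statement follows from Corollary \ref{cor:bounds}. Indeed $H^1(E_{in})=0$, and $H^{-1}(E_{in})$ is locally free and generically zero.

For the first, regard $E$ as a chain $E_{0n}\to\cdots\to E_{n-1,n}$. The images of $E_{0n}$ form a filtered subsheaf $E'\subset E$. The quotient $R=E/E'$ is a chain of torsion sheaves with $R_{0n}=0$.

Suppose that $R=0$. Sheaves of rank $s_j$ with torsion have codimension $s_j\geq2$, so we conclude by Lemma \ref{lem:lange}.

Suppose that $R\neq0$. Chains $R$ of a given class form a stack of dimension at most zero. To see this, note that there are finitely many choices for the underlying representation $\overline R=\Gamma(C,R)$. Choose a rational function that is a local coordinate at the points of the support and separates them. Near $R$, the $\cO_C$-module structure is determined by the action of this function, which is an element of $\End(\overline R)$. Now use $\dim\End(\overline R)=\dim\Aut(\overline R)$.

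By \eqref{eq:hered}, the objects $E$ with $R$ of a given class therefore depend on at most
\[-\chi(E',E')-\chi(R,E')-ng=m+\chi(v,R)\]
parameters. Since $R_{0j}=R_{jn}[-1]$, we have $\chi(v,R)=-\sum_{j<n}s_j\operatorname{length}(R_{jn})\leq-2$.
\end{proof}

\subsection{Degenerate chains}

\begin{proposition}\label{prop:key}
Let $v$ be very convex, and let $\theta\in\Omega^\circ$ be such that $\sigma_\theta$ is regular.
\begin{enumerate}
\item We have $\Ext^k(E,E)=0$ for all $E\in\cM_\theta$ and $k\geq3$.
\item The degenerate objects in $\cM_\theta$ form a family of dimension at most $m-2$.
\item The classes of Jordan--H\"older factors of objects of $\cM_\theta$ lie in a finite set that depends only on $v$ and $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Flags are the locally projective chains, so $E\in\cM_\theta$ is represented by a bounded complex of flags. Let $\fg$ be the complex of sheaves of endomorphisms of the underlying complex of vector bundles. Let $\fp\subset\fg$ be the subcomplex preserving the filtration, and let $\fn\subset\fp$ be the subcomplex acting by zero on the graded pieces. Then
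\[\fg=R\mathcal{E}nd(E_n),\qquad\fp=R\mathcal{H}om(E,E),\qquad\fl:=\fp/\fn=\bigoplus_jR\mathcal{E}nd(F_j).\]
Under the trace form, $\fn$ is the annihilator of $\fp$. We obtain exact sequences
\[0\to\fn\to\fp\to\fl\to0,\qquad 0\to\fn\to\fg\to\fp^\vee\to0 .\]
As $E_n$ is a vector bundle, $\HH^k(\fg)=0$ for $k\geq2$. By Serre duality, $\HH^k(\fp^\vee)$ is dual to $\Ext^{1-k}(E,E\otimes\omega)$. The second sequence and Lemma \ref{lem:fibres} now give the key estimate
\begin{equation}\label{eq:key}
\dim\HH^2(\fn)\leq h:=(2g-1)n^2r^2,\qquad \HH^k(\fn)=0\quad(k\geq3).
\end{equation}

By Corollary \ref{cor:bounds} we can write $F_j=K_j[1]\oplus H_j\oplus Q_j[-1]$ with sheaves $K_j,H_j,Q_j$. The slopes of $K_j$ are at most $\mu_j-\gamma$, and those of $Q_j$ are at least $\mu_j+\gamma$. So $\Ext^3(F_j,F_j)=\Ext^1(K_j,Q_j)=0$, and $\HH^k(\fl)=0$ for $k\geq3$. With \eqref{eq:key} this proves (1).

Next put $\cN_j=\Hom(K_j,H_j)\oplus\Hom(H_j,Q_j)$. Then
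\begin{align*}
\Ext^1(F_j,F_j)&=\cN_j\oplus\Ext^1(K_j,K_j)\oplus\Ext^1(H_j,H_j)\oplus\Ext^1(Q_j,Q_j),\\
\Ext^2(F_j,F_j)&=\Ext^1(K_j,H_j)\oplus\Ext^1(H_j,Q_j)\oplus\Hom(K_j,Q_j).
\end{align*}
Let $c_j=\dim\cN_j-\ext^2(F_j,F_j)$. Substituting $[H_j]=v_{j-1,j}+[K_j]+[Q_j]$, we find
\begin{equation}\label{eq:cj}
c_j=\chi(K_j,v_{j-1,j})+\chi(v_{j-1,j},Q_j)+\chi(K_j,Q_j)+\chi(K_j,K_j)+\chi(Q_j,Q_j).
\end{equation}
Let $l_j=\rk K_j+\rk Q_j$. We have $l_j\leq nr$, because $E|_x$ has at most $nr$ indecomposable summands. The first three terms of \eqref{eq:cj} are nonnegative, and the first two add up to at least $2l_j(\gamma-g+1)$. Therefore
\[c_j\geq l_j\bigl(2\gamma-(g-1)(nr+2)\bigr).\]
Recall that $\gamma\geq2gn^2r^2$. So all $c_j$ are nonnegative, and $\sum_jc_j\geq h+ng+2$ if $E$ is degenerate.

Let $e$ be the dimension of the cokernel of $\Ext^1(E,E)\to\HH^1(\fl)$. The long exact sequence of the first short exact sequence, together with (1) and \eqref{eq:key}, gives
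\begin{equation}\label{eq:ext1}
\ext^1(E,E)-\hom(E,E)=-\chi(v,v)+\ext^2(E,E)\leq-\chi(v,v)+h-e+\dim\HH^2(\fl).
\end{equation}

To prove (2), let $\mathcal Z\subset\cM_\theta$ be an integral locally closed substack of degenerate objects. After shrinking, $\mathcal Z$ is smooth and the cohomology sheaves of the universal $F_j$ are flat over it. The component in $\cN_j$ of a first order deformation of $F_j$ consists of the connecting maps between its cohomology sheaves. By flatness it vanishes on the tangent space of $\mathcal Z$. The map $\Ext^1(E,E)\to\bigoplus\cN_j$ has rank at least $\sum\dim\cN_j-e$. So \eqref{eq:ext1} yields
\[\dim\mathcal Z\leq-\chi(v,v)+h-\sum_jc_j\leq m-2 .\]

For (3), combine \eqref{eq:ext1} with $\dim\HH^1(\fl)\leq\ext^1(E,E)+e$. This gives
\[\sum_j\bigl(c_j+\ext^1(K_j,K_j)+\ext^1(H_j,H_j)+\ext^1(Q_j,Q_j)\bigr)\leq-\chi(v,v)+n^2r^2+h .\]
By \eqref{eq:cj} and $l_j\leq nr$, only finitely many classes occur for $K_j$, $Q_j$ and $H_j$. These sheaves have bounded self-extensions, hence endomorphism algebras of bounded dimension. Long torsion, or a large gap between Harder--Narasimhan slopes, would produce many endomorphisms. So they vary in bounded families that do not depend on $\theta$ or the chart. Direct summands of members of a bounded family have finitely many classes. Applying this to polystable $E$ proves (3).
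\end{proof}

\begin{proposition}\label{prop:normal}
Under the hypotheses of Proposition \ref{prop:key}, $M_\theta$ is irreducible and normal, and $M^\circ$ is big in it. It is $\QQ$-factorial if and only if all Jordan--H\"older factors of objects of $\cM_\theta$ have class proportional to $v$.
\end{proposition}

\begin{proof}
Near $E$, the stack $\cM_\theta$ is cut out by $\ext^2(E,E)+ng$ equations in a smooth stack of dimension $\ext^1(E,E)-\hom(E,E)$. By Proposition \ref{prop:key}(1), the difference of these numbers is $m$. By Lemma \ref{lem:nondeg} and Proposition \ref{prop:key}(2), the complement of $\cF^\circ$ has dimension at most $m-2$. So $\cM_\theta$ is an irreducible local complete intersection that is smooth in codimension one. Hence it is normal, and so is $M_\theta$ \cite{Al13}.

The fibres of the surjection $\cM_\theta\to M_\theta$ have dimension at least $-1$, the dimension of the general fibre. So $M^\circ$ is big, and $\Cl(M_\theta)_\QQ=v^\perp_\QQ$ by \eqref{eq:pic}.

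A class $\theta'$ is $\QQ$-Cartier if and only if a multiple of $\lambda(\theta')$ descends from $\cM_\theta$. This happens if and only if the automorphism groups of polystable objects act trivially on it \cite[Theorem 10.3]{Al13}. Equivalently, $\theta'$ vanishes on all Jordan--H\"older factors.
\end{proof}

\section{Birational geometry}

\subsection{The boundary of the theta cone}
For a subset $A$ with $|A|\geq3$, let $\cF^\circ_A$ and $M_A^\circ$ be the spaces attached to $v_A$. By a \emph{model} for $A$ we mean a normal projective variety containing $M_A^\circ$ as a big open subset. For $|A|=2$, let $\cF_A^\circ$ be the stack of semistable bundles of class $v_A$ and fixed determinant. The model for $A$ is then its moduli space, on which the theta class is ample \cite{DN89}. In both cases, restriction defines a morphism $\cF^\circ\to\cF_A^\circ$.

\begin{lemma}\label{lem:hinge}
Let $v$ be very convex, let $A,A'$ be a hinge, and let $Y$ be the product of a model for $A$ and a model for $A'$. The restriction morphism $f\colon M^\circ\to Y$ has the following properties.
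\begin{enumerate}
\item Its general fibre is a big open subset of a projective space of positive dimension.
\item Every prime divisor of $Y$ is dominated by a prime divisor of $M^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the common vertex. A flag is recovered from $E_A$, $E_{A'}$ and one further datum. If the missing side is $\{0,n\}$, this is a class in $\Ext^1(E_{kn},E_{0k})$. If the missing side is $\{j-1,j\}$, it is a surjection $E_{j-1,k}\to E_{jk}$ when $k>j$, and an inclusion of a subbundle $E_{k,j-1}\to E_{kj}$ when $k<j-1$.

Over $\cF_A^\circ\times\cF_{A'}^\circ$ the two bundles involved are semistable, and their slopes differ by at least $\gamma$. So the relevant spaces $\Ext^1$ or $\Hom$ form a vector bundle $\cV$ of rank at least two. In the $\Hom$ cases, evaluation at any $x\in C$ is surjective, as $\gamma>2g-1$. The maps that drop rank at $x$ therefore have codimension $s_j+1\geq3$, and those that drop rank somewhere have codimension at least two. By Lemma \ref{lem:lange}, $\cF^\circ$ is a big open substack of $\cV$.

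Statement (1) follows by restricting to a general fibre of $\cV$ and dividing by scalars. For (2), note that the image of $\cV$ in $Y$ contains a big open subset. Near its generic point a prime divisor of $Y$ is Cartier. So it is dominated by a divisor of $\cV$, and that divisor meets $\cF^\circ$.
\end{proof}

\begin{proposition}\label{prop:boundary}
In the situation of Lemma \ref{lem:hinge}, let $H$ be a semiample $\QQ$-divisor on $Y$. Let $M$ be a $\QQ$-factorial projective variety containing $M^\circ$ as a big open subset, and let $L$ be the extension of $f^*H$ to $M$. Then $L$ is not big. If $L$ is nef, then it is semiample and defines the same model as $H$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hinge}(1), two general points of a general fibre of $f$ are joined by a line contained in $M^\circ$. Since $L$ has degree zero on these lines, it is not big.

Suppose that $L$ is nef. Choose a smooth projective compactification $W$ of $M^\circ$ with morphisms $\pi\colon W\to M$ and $q\colon W\to Y$. The morphism $q$ has connected fibres. Write $\pi^*L\sim_\QQ q^*H+\Gamma$, where $\Gamma$ is supported outside $M^\circ$. Then $\Gamma$ is $\pi$-exceptional and $-\Gamma$ is $\pi$-nef. So $\Gamma\geq0$ by the negativity lemma. Also, $\Gamma$ is $q$-nef.

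Fix a general point $x$ in a general fibre of $q$. Taking limits of the lines above, we can join $x$ to any point of this fibre by a connected curve of $\Gamma$-degree zero. Each component of this curve has degree zero, since $\Gamma$ is $q$-nef. As $x\notin\Gamma$, the curve misses $\Gamma$. Hence $\Gamma$ does not dominate $Y$.

By Lemma \ref{lem:hinge}(2), every prime divisor of $Y$ is dominated by a prime divisor that is not a component of $\Gamma$. Thus $\Gamma$ is very exceptional over $Y$ in the sense of Shokurov. An effective, very exceptional and relatively nef divisor is zero \cite[Lemma 3.3]{Bi12}. So $\pi^*L\sim_\QQ q^*H$.
\end{proof}

\subsection{Wall-crossing and Mori chambers}
Recall from \cite{HK00} that a normal $\QQ$-factorial projective variety $M$ with $\Pic(M)_\QQ=N^1(M)_\QQ$ is a \emph{Mori dream space} if the following holds. Its movable cone is the union of the nef cones of finitely many small $\QQ$-factorial modifications, including $M$ itself, and each of these cones is spanned by finitely many semiample classes. Every rational contraction of $M$ is then the model of a movable class \cite[Proposition 1.11]{HK00}.

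\begin{theorem}\label{thm:main}
Let $v$ be very convex. The conclusions of Theorem \ref{thm:A} hold. More precisely, for rational $\theta\in\Omega^\circ$ in any chart, $\Proj R(\theta)$ is the normalisation of the closure of $M^\circ$ in $M_\theta$, and it equals $M_\theta$ if $\sigma_\theta$ is regular. For a hinge and rational $\theta_A\in\Omega_A$, $\theta_{A'}\in\Omega_{A'}$, we have
\[\Proj R(\theta_A+\theta_{A'})=\Proj R(\theta_A)\times\Proj R(\theta_{A'}),\]
where the rings on the right are formed for $v_A$ and $v_{A'}$.
\end{theorem}

\begin{proof}
Part (1) of Theorem \ref{thm:A} is Lemma \ref{lem:cover} together with Proposition \ref{prop:sigma}. For the rest we use induction on $n$.

\emph{Step 1: the cells.} Choose finitely many charts covering $\Omega^\circ$, including any given one and all those with $b=(0,1)$. Remove from $\Omega^\circ$ the hyperplanes $\theta(X_{ij}\otimes b)=0$ for the vectors $b$ that occur. Remove also the hyperplanes $\theta(w)=0$, for the classes $w\notin\QQ v$ in the finite set of Proposition \ref{prop:key}(3). What remains is a finite union of open rational polyhedral cones, which we call cells. A cell $\Delta$ is contained in each chosen chart that it meets.

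Fix such a chart. On $\Delta$ the stability condition $\sigma_\theta$ is regular, and all Jordan--H\"older factors have class proportional to $v$. So the semistability of a given object is both open and closed in $\theta\in\Delta$; see \cite[Proposition 3.3]{BM11}. Hence $\cM_\theta=\cM_\Delta$ and $M_\theta=M_\Delta$ are constant on $\Delta$.

By Proposition \ref{prop:normal}, $M_\Delta$ is normal and $\QQ$-factorial, and it contains $M^\circ$ as a big open subset. Its Picard group is finitely generated, so \eqref{eq:pic} gives $\Pic(M_\Delta)_\QQ=N^1(M_\Delta)_\QQ=v^\perp_\QQ$. Every $\theta\in\Delta$ is ample on $M_\Delta$. Thus $M_\Delta=\Proj R(\theta)$ for rational $\theta\in\Delta$, and this variety does not depend on the chart.

\emph{Step 2: classes in $\Omega^\circ$.} Let $\theta\in\overline\Delta\cap\Omega^\circ$ be rational, and take a chosen chart containing $\theta$. It contains $\Delta$. As semistability is closed in $\theta$, we have $\cM_\Delta\subset\cM_\theta$. This gives a morphism $M_\Delta\to M_\theta$ that is the identity on $M^\circ$. The class $\lambda(\theta)$ is the pullback of an ample class. So it is semiample on $M_\Delta$, and $\Proj R(\theta)$ is the normalisation of the image. If $\sigma_\theta$ is regular, this is $M_\theta$ by Proposition \ref{prop:normal}.

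\emph{Step 3: classes in $\partial\Omega$.} Let $\theta\in\overline\Delta\cap\partial\Omega$ be rational. Then $\lambda(\theta)$ is nef on $M_\Delta$. By Lemma \ref{lem:cone} we can write $\theta=\theta_A+\theta_{A'}$ for a hinge, with rational $\theta_A\in\Omega_A$ and $\theta_{A'}\in\Omega_{A'}$. By induction there are models for $A$ and $A'$ on which these classes are semiample. Proposition \ref{prop:boundary} shows that $\lambda(\theta)$ is semiample on $M_\Delta$ and not big. It also gives the product formula.

\emph{Step 4: conclusion.} The closed cells cover $\Omega$. By Steps 2 and 3, every rational class in $\Omega$ is semiample on some $M_\Delta$, and is therefore movable. The classes in $\Omega^\circ$ are big and those in $\partial\Omega$ are not. Since the big cone is convex, it equals $\Omega^\circ$. So $\Omega$ is both the effective and the movable cone.

If a cell $\Delta'$ meets the ample cone of $M_\Delta$, then $M_{\Delta'}=M_\Delta$. So the nef cone of $M_\Delta$ is a union of closed cells, and it is spanned by finitely many semiample classes. Therefore each $M_\Delta$ is a Mori dream space. Its birational contractions are described by Step 2, and its other rational contractions by Step 3. The number of facets is given by Lemma \ref{lem:cone}.
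\end{proof}

\begin{remark}\label{rem:alpha}
Take $T=\bigoplus_jX_{0j}$ and $b=(0,1)$. Then $\cA$ is the category of chains of sheaves, and $\sigma_\theta$ is $\alpha$-stability when all $a_k$ in \eqref{eq:theta} equal one. This chart meets $\Omega^\circ$, because the class $y$ in the proof of Lemma \ref{lem:cover} can be any interior point of the positive cone.

In this chart, $\theta\in\Omega^\circ$ if and only if some $E\in\cF^\circ$ is $\sigma_\theta$-stable. One direction is Corollary \ref{cor:stable}. Suppose that $E$ is stable for some $\theta\notin\Omega^\circ$. Stability is open and convex in $\theta$, so $E$ is stable for a rational $\theta'\in\partial\Omega$. For a cell with $\theta'\in\overline\Delta$, the morphism $M_\Delta\to M_{\theta'}$ is then birational onto its image. This makes $\lambda(\theta')$ big, a contradiction.
\end{remark}

\subsection{Holomorphic triples}

\begin{theorem}\label{thm:triples}
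Let $n=2$ and $s_1,s_2\geq2$. Put $\chi_1=\chi(v_{01},v_{02})$ and $\chi_2=\chi(v_{02},v_{12})$. If $\chi_1,\chi_2\geq2$, then the conclusions of Theorem \ref{thm:main} hold. If $\chi_1\leq1$ or $\chi_2\leq1$, then one of the three fibrations does not exist.
\end{theorem}

\begin{proof}
The dimension of $M^\circ$ exceeds that of the product of the fixed-determinant moduli spaces for $v_{01}$ and $v_{02}$ by $\chi_1-1$. For $v_{02}$ and $v_{12}$ the difference is $\chi_2-1$. This proves the last statement.

Now assume $\chi_1,\chi_2\geq2$. Then
\begin{equation}\label{eq:gap}
s_1(\mu_2-\mu_1)>r(g-1),\qquad s_2(\mu_2-\mu_1)>r(g-1).
\end{equation}
In particular $v$ is convex. The stronger hypothesis \eqref{eq:veryconvex} was used only to prove Proposition \ref{prop:key} and Lemma \ref{lem:hinge}. It suffices to prove these two statements again.

We start with a dimension count. Consider morphisms of sheaves of class $v$ whose kernel $K$, image $I$ and cokernel $J$ have given classes. Such a morphism is a pair of extensions. So these morphisms depend on
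\[-\chi(K,K)-\chi(I,I)-\chi(J,J)-\chi(I,K)-\chi(J,I)-2g=m-\chi(K,J)\]
parameters, provided that $K$ and $J$ have positive rank. The same formula applies to morphisms $E_2\to F_2$, since $(E_1\to E_2)\mapsto(E_2\to F_2)$ is an autoequivalence of $\cT$. We claim that $\chi(K,J)\geq2$ in the following two cases.

(a) The morphism is $E_1\to E_2$, the sheaves are locally free, and $K$ has rank $k>0$ and slope at most $\mu_1$. If $k=s_1$, the morphism is zero and $\chi(K,J)=\chi_1$. Otherwise $[J]=v_{12}+[K]$ and \eqref{eq:gap} give
\[\chi(K,J)\geq k\bigl(s_2(\mu_2-\mu_1)-(s_2+k)(g-1)\bigr)>k(s_1-k)(g-1)\geq1 .\]

(b) The morphism is $E_2\to F_2$, and $J$ has rank $k>0$ and slope at least $\mu_2$. If $k=s_2$, the morphism is zero for reasons of degree, and $\chi(K,J)=\chi_2$. Otherwise $[K]=v_{01}+[J]$, and we get $\chi(K,J)>k(s_2-k)(g-1)\geq1$ in the same way.

We now prove Proposition \ref{prop:key}. Let $\sigma_\theta$ be regular and $E\in\cM_\theta$. One of $H^1(F_1)$ and $H^{-1}(F_2)$ vanishes. Otherwise some fibre of $E$ would have both $X_{12}$ and $X_{12}[1]$ as summands, contrary to Lemma \ref{lem:fibres}. So $E$ is given by a morphism of sheaves $E_1\to E_2$ or $E_2\to F_2$, and $\Ext^{\geq3}(E,E)=0$. If $E$ is degenerate, Corollary \ref{cor:bounds} puts us in case (a) or (b). This proves parts (1) and (2).

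By the same corollary, the two terms of any object of $\cP(\frac12)$ have phases in the intervals $[\phi(X_{12})-1,\phi(X_{02})]$ and $[\phi(X_{01}),\phi(X_{12})]$ respectively. Both intervals have length less than one. So $v$ has only finitely many decompositions into classes of such objects, which proves part (3).

Finally we prove Lemma \ref{lem:hinge}. When the missing side is $\{0,2\}$, the proof is unchanged. For the other two hinges, let $\cV$ be the stack of all morphisms between semistable bundles of classes $(v_{01},v_{02})$, or of classes $(v_{02},v_{12})$. Each component of $\cV$ has dimension at least $m$. Its degenerate members fall under (a) or (b), and its nondegenerate members lie in $\cH_C$. So by Lemma \ref{lem:nondeg}, $\cV$ is irreducible of dimension $m$ and contains $\cF^\circ$ as a big open substack. It surjects onto the stack of pairs of semistable bundles. Over a dense open substack it is a vector bundle, of rank $\chi_1$ or $\chi_2$. These are the only properties of $\cV$ used in the last paragraph of the proof of Lemma \ref{lem:hinge}.
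\end{proof}

\end{document}
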